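# Exact posterior contraction for sparse PCA with growing rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contraction theorems for Bayesian sparse principal component analysis (PCA) give only the order of the error. This paper finds its exact size for priors with independent loadings. Suppose the rank $r$ is of smaller order than the sample size $n$ and the sparsity $s$. Then, in any dimension $p$, one scalar maximization gives the mutual information, the Bayes risk and the distance from a posterior draw to the truth. This proves the sublinear-rank conjecture for matrix factorization, in both the covariance and the Wigner model. For flat sparse spikes of strength $\lambda$, the posterior jumps from no recovery to contraction at $n=2s\log(p/s)/\{\lambda-\log(1+\lambda)\}$, for every $r=o(s)$. When $r$, $n$ and $p$ are proportional the answer changes. Below a fixed signal strength, the posterior mean under a sparse prior agrees with an estimator that only modifies the sample eigenvalues.

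## 1. Introduction

Sample eigenvectors are inconsistent in high dimensions, and sparsity restores consistency [Johnstone and Lu (2009)]. Minimax rates were found by Birnbaum et al. (2013), Cai, Ma and Wu (2013) and Vu and Lei (2013). Gao and Zhou (2015) showed that a posterior distribution can attain them. Their theorem allows $r\lesssim\log p$ spikes with $s$ nonzero entries each, and needs $n\gg rs\log p$. For bounded rank they also studied a simpler prior with independent loadings, and noted its resemblance to the Gaussian sequence model of Castillo and van der Vaart (2012). Later Bayesian work, such as Xie et al. (2022), also concerns rates.

Rates leave a basic question open. When there are many spikes, how far from the truth does the posterior put its mass, and at what sample size does it start to learn?

We answer this for priors with independent loadings and every rank $r=o(n\wedge s)$. The resemblance to the sequence model becomes an exact formula: the posterior error is determined by the sequence model for a single spike. The formula covers dense loadings with $n\asymp p$, as well as the regime $s\le p^{1-c}$, $n\asymp s\log p$. We then treat ranks proportional to $n$ and $p$, where the formula fails. There we prove that, on a whole interval of signal strengths, sparsity is of no use for estimating the covariance.

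The proof of the formula has two main ingredients. The first is an identity that compares one more observation with one more measurement in the sequence model. The second lets that measurement depend on the data. The choice costs about $r^2$ nats, against a total of order $nr$. This removes the need to prove that the $r\times r$ overlap matrix concentrates, which is the usual obstacle to large rank. The result for proportional rank comes from a separate argument on the rotation group.

The closest earlier work is on exact Bayes risks in spiked models.

- For fixed rank, a fixed entry law and $n\asymp p$, the formula is due to Barbier et al. (2016), Lelarge and Miolane (2019) and, for the model studied here, Miolane (2017). Barbier, Macris and Rush (2020) and Niles-Weed and Zadik (2020) treat one spike with vanishing sparsity.
- Reeves (2020) gives a variational formula over matrices, with error bounds that allow slowly growing rank. Pourkamali, Barbier and Macris (2024) conjectured that the rank-one formula holds for all sublinear ranks. Barbier, Ko and Rahman (2024) proved this for slowly growing rank in the Wigner model.
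- For proportional rank, rotationally invariant priors have been analyzed by Maillard et al. (2022). Semerjian (2024) and Barbier et al. (2025) give evidence for a phase in which the law of the entries is irrelevant. We know of no earlier proof that such a phase exists.

Our argument follows the Hamilton–Jacobi viewpoint of Mourrat (2020). It also uses the decay of posterior correlations under Gaussian side information [El Alaoui and Montanari (2022)], the coupling of Marton (1996) and exponential weighting [Catoni (2007)].

Section 2 introduces the model, and Section 3 gives the prior and the main results. Section 4 treats the Wigner model and the limits of the results. Section 5 contains the proofs.

## 2. The sparse PCA

We observe $n$ independent vectors from $N(0,\Sigma)$, where
$$\Sigma=I_p+\sum_{l=1}^r\theta_l\theta_l^T=I_p+VV^T,\qquad V=[\theta_1,\dots,\theta_r].$$
With the observations as rows,
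$$X=UV^T+Z,\tag{2.1}$$
where $U\in\mathbb R^{n\times r}$ and $Z\in\mathbb R^{n\times p}$ have independent standard normal entries. Let $P$ be the projection onto the column space of $V$.

For a random spike $\theta$ with $\mathbb E\|\theta\|^2=\lambda$, the sequence model is $y=\sqrt t\,\theta+z$ with $z\sim N(0,I_p)$. Put
$$\psi(t)=D\{\operatorname{law}(y)\,\|\,N(0,I_p)\},$$
where $D$ is the Kullback–Leibler divergence. The function $\psi$ is convex, and $\psi'(t)=\frac12\mathbb E\|\mathbb E(\theta\mid y)\|^2\in[0,\lambda/2]$. Define
$$h(q)=\tfrac12\{q-\log(1+q)\},\qquad h^*(a)=-\tfrac12\{a+\log(1-a)\}.$$
Then $h(q)=\max_{0\le a<1}\{aq/2-h^*(a)\}$, attained at $a=q/(1+q)$. All answers will be expressed through
$$\varphi(n,t)=\max_{0\le a<1}\{\psi(t+na)-nh^*(a)\}.\tag{2.2}$$
Let $\psi^*(q)=\sup_{x\ge0}\{xq/2-\psi(x)\}$. Exchanging two maxima gives
$$\varphi(n,t)=\max_{0\le q\le\lambda}\{nh(q)+tq/2-\psi^*(q)\}.\tag{2.3}$$
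The maximizers of (2.2) and (2.3) correspond through $q=a/(1-a)$.

### 2.1. Notation

The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $\langle A,B\rangle=\operatorname{tr}(A^TB)$. Scalar functions act on symmetric matrices through their eigenvalues. The standard Gaussian law on any Euclidean space is $\gamma$, and $I(\cdot\,;\cdot)$ is mutual information. Expectations include the prior. The strength $\lambda>0$ is fixed, and the constants $C,c$ depend only on $\lambda$ unless stated otherwise.

## 3. The prior and the main results

Under the prior, $\theta_1,\dots,\theta_r$ are i.i.d., and each has independent centered coordinates. Set
$$\lambda=\mathbb E\|\theta_1\|^2,\qquad\kappa=\sum_{j=1}^p\mathbb E\theta_{1j}^4,\qquad\delta=\frac rn+r\kappa .$$
The main example is the spike-and-slab prior. Each entry equals $\xi/\sqrt s$ with probability $s/p$ and is zero otherwise, where $\mathbb E\xi=0$, $\mathbb E\xi^2=\lambda$ and $\mathbb E\xi^4<\infty$. Here $\kappa=\mathbb E\xi^4/s$, so $\delta\to0$ means $r=o(n\wedge s)$.

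The spikes are nearly orthogonal. Each entry of $V^TV$ has variance at most $\kappa$, so
$$\mathbb E\|VV^T-\lambda P\|_F^2\le\mathbb E\|V^TV-\lambda I\|_F^2\le r\delta.\tag{3.1}$$

**Theorem 3.1.** *For all $n,p,r$ and every prior of this form,*
$$\Big|\frac1rI(\Sigma;X)-\{nh(\lambda)-\varphi(n,0)\}\Big|\le Cn\delta^{1/24}.$$

The expression in braces does not involve $r$. To first order, each spike is learned as if the others were absent.For the second theorem, consider a sequence of models with $\delta\to0$ and $\psi(nt)/n\to\bar\psi(t)$ for every $t\ge0$. Such a limit always exists along a subsequence. Let $\Sigma'$ be a draw from the posterior, with projection $P'$.

**Theorem 3.2.** *Suppose $\bar\psi(a)-h^*(a)$ has a unique maximizer $a_*$, and let $q_*=a_*/(1-a_*)$. Then*
$$\frac1r\,\mathbb E\|\mathbb E(\Sigma\mid X)-\Sigma\|_F^2\to\lambda^2-q_*^2 .$$
*Moreover, in probability,*
$$\frac1r\|\Sigma'-\Sigma\|_F^2\to2(\lambda^2-q_*^2),\qquad\frac1r\|P'-P\|_F^2\to2\Big(1-\frac{q_*^2}{\lambda^2}\Big).$$

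Thus the posterior concentrates on a sphere of known radius around the truth, in the loss of Gao and Zhou (2015). Uniqueness fails only at phase transitions. If $n$ is replaced by $\tau n$, the limit of (2.3) is convex in $\tau$ with slope $h(q_*)$, so at most countably many $\tau$ are exceptional.

In the sparse regime the formula is explicit.

**Corollary 3.1.** *Take the spike-and-slab prior with a fixed slab. Let $s/p\to0$, $r=o(s)$ and $n/\{2s\log(p/s)\}\to\beta\in(0,\infty)$. Then Theorem 3.2 applies with*
$$\bar\psi(t)=\tfrac12\,\mathbb E(t\xi^2-1/\beta)_+ .$$
*If $\xi=\pm\sqrt\lambda$, put $\beta_*=1/\{\lambda-\log(1+\lambda)\}$. Then $q_*=0$ for $\beta<\beta_*$, and $q_*=\lambda$ for $\beta>\beta_*$.*

Above the threshold the posterior recovers all but a vanishing fraction of the principal subspace. Below it, no estimator improves asymptotically on the prior mean.

We turn to proportional rank. Let the entries of $V$ be i.i.d. copies of $\sqrt{\lambda/p}\,\xi$, where now $\xi$ is symmetric, $\mathbb E\xi^2=1$ and $|\xi|\le b$. Write $\mathsf P$ for this model. Write $\mathsf G$ for the model with $N(0,\lambda/p)$ entries.

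**Theorem 3.3.** *There is $c_b>0$, depending only on $b$, with the following property. Let $n/p$ and $r/p$ converge to positive finite limits, with*
$$\lambda(n+p+r)\le c_b\,(p\wedge r).$$
*Then $D(\mathsf P_X\|\mathsf G_X)=o(p^2)$, and under $\mathsf P$,*
$$\frac1p\big\|\mathbb E_{\mathsf P}(\Sigma\mid X)-\mathbb E_{\mathsf G}(\Sigma\mid X)\big\|_F^2\to0\quad\text{in probability.}$$

The estimator $\mathbb E_{\mathsf G}(\Sigma\mid X)$ is an orthogonally equivariant function of $X^TX$. It therefore keeps the sample eigenvectors, like the shrinkage estimators of Ledoit and Péché (2011). In this regime such an estimator is asymptotically Bayes, even when most loadings are known to be zero.

## 4. Discussion

### 4.1. The spiked Wigner model

The sublinear-rank conjecture is usually stated for $W=\sqrt n\,VV^T+\Xi$. Here $\Xi$ is symmetric, with independent $N(0,1)$ entries above the diagonal and $N(0,2)$ entries on it.

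**Theorem 4.1.** *For every prior as in Theorem 3.1,*
$$\Big|\frac1rI(V;W)-\Big[\frac{n\lambda^2}4-\max_{a\ge0}\Big\{\psi(na)-\frac{na^2}4\Big\}\Big]\Big|\le Cn\delta^{1/24}.$$

With $n=p$ and i.i.d. entries, this is the conjectured rank-one formula for all $r=o(p)$. The entry law need only be centered with a finite fourth moment.

### 4.2. The condition on the rank

The range $r=o(n)$ in Theorem 3.2 cannot be extended. In the setting of Theorem 3.3 with small $\lambda$, the scalar formula gives $q_*=0$, which is the risk of the prior mean. But each off-diagonal entry of $\Sigma$ has prior variance of order $1/p$, and the sample covariance estimates it with variance of the same order. Linear shrinkage therefore beats the prior mean by a constant factor.

### 4.3. Further remarks on the prior

The results describe the posterior when the truth is drawn from the prior. They hold at all loadings outside a set of vanishing prior probability, but they are not uniform over a parameter space, and the prior uses $r$ and $s$. In this respect they complement the adaptive rate theorem of Gao and Zhou (2015). Theorem 3.3 does not locate the end of the phase that it describes. No claim is made about efficient computation.

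## 5. Proofs

For an integer $k\ge0$ and an $r\times r$ matrix $S\succeq0$, let $\mathcal D=\mathcal D_{k,S}$ consist of $k$ rows of (2.1) and the side information $Y=VS^{1/2}+Z_1$, where $Z_1$ is standard Gaussian. Define
$$F(k,S)=D\{\operatorname{law}(\mathcal D)\,\|\,\gamma\},\qquad\hat V=\mathbb E(V\mid\mathcal D),\qquad\hat Q=\hat V^T\hat V,\qquad Q=\mathbb E\hat Q,$$
$$M=\mathbb E(VV^T\mid\mathcal D),\qquad\Gamma=M-\hat V\hat V^T\succeq0 .$$
Subscripts indicate $(k,S)$ when needed. We use the following standard facts.

**(F1)** Independent side information at levels $S$ and $S'$ is equivalent to side information at level $S+S'$. The matrix $Q$ is nondecreasing in $S$, and $0\preceq Q\preceq\lambda I$. Moreover,
$$\nabla_SF=\tfrac12Q,\qquad\frac d{dt}\operatorname{tr}Q_{k,S+tI}=\mathbb E\|\operatorname{Cov}(\operatorname{vec}V\mid\mathcal D_{k,S+tI})\|_F^2$$
[Guo, Shamai and Verdú (2005), Payaró and Palomar (2009)].

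**(F2)** Let $\mu\propto e^{-\Phi}$ with $\nabla^2\Phi\succeq I$. Then $\operatorname{Var}_\mu f\le\mathbb E_\mu\|\nabla f\|^2$. Any law $\nu$ can be coupled to $\mu$ with mean squared distance at most $2D(\nu\|\mu)$ [Talagrand (1996), Otto and Villani (2000)]. If $\mu$ is centered, then $\mathbb E_\mu f\le\mathbb E_\gamma f$ for convex $f$ [Hargé (2004)].

**(F3)** With the Frobenius metric, $SO(r)$ has Ricci curvature $(r-2)/4$. Hence every 1-Lipschitz $f$ satisfies $\mathbb Ee^{t(f-\mathbb Ef)}\le e^{2t^2/(r-2)}$ under Haar measure [see Meckes (2019)].

Since $F(k,S)\le\lambda(kr+\operatorname{tr}S)/2$, Theorems 3.1 and 4.1 are trivial for $\delta>1$. We assume $\delta\le1$, so that $r\le n$. Put $w=n\delta^{1/2}$, and let a bar denote the average over $S+tI$, $0\le t\le w$. By (F1),
$$0\le F(k,S+tI)-F(k,S)\le\lambda rt/2.\tag{5.1}$$

The proofs rest on five lemmas.

**Lemma 5.1.** *The increment $F(k+1,S)-F(k,S)$ is nondecreasing in $k$, and*
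$$F(k+1,S)-F(k,S)\ge\mathbb E\operatorname{tr}h(M)\ge\mathbb E\operatorname{tr}h(\hat Q),\tag{5.2}$$
$$\bar F(k+1,S)-\bar F(k,S)\le\frac1w\int_0^w\mathbb E\operatorname{tr}h(\hat Q_{k,S+tI})\,dt+Cr\delta^{1/4}.\tag{5.3}$$

**Lemma 5.2.** *$F(0,S)\le\operatorname{tr}\psi(S)$, with equality if $S=tI$.*

**Lemma 5.3.** *Let $\mathcal A=\{A:0\preceq A\preceq\frac\lambda{1+\lambda}I\}$. For $k\le n$ and $0<m\le n$,*
$$m\,\mathbb E\operatorname{tr}h(\hat Q_{k,S})\le\max_{A\in\mathcal A}\{F(k,S+mA)-m\operatorname{tr}h^*(A)\}-F(k,S)+Cr(n+\|S\|)\delta^{1/8}.$$

**Lemma 5.4.** *Let $R(k,t)=\mathbb E\|VV^T-M_{k,tI}\|_F^2$. For integers $m\ge1$ and $0<\eta\le c$,*
$$R(k+m,0)\le R(k,t)+Cr\Big(\eta+\frac t{m\eta}+\frac\delta\eta+\sqrt\delta\Big).$$

**Lemma 5.5.** *Let $\xi$ be as in Theorem 3.3, and let $r/p$ have a positive finite limit. There is $c_b'>0$ such that the following holds for fixed $0<\epsilon\le c_b'\min(1,r/p)$. If $W\in\mathbb R^{p\times r}$ has i.i.d. entries $\sqrt\epsilon\,\xi+\sqrt{1-\epsilon}\,z$, with $z\sim N(0,1)$, and $O$ is an independent Haar element of $SO(r)$, then*
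$$D\{\operatorname{law}(WO)\,\|\,\gamma\}=o(p^2).$$

Section 5.1 derives the main results from these lemmas. Sections 5.2–5.5 prove the lemmas.

### 5.1. Proofs of the main results

#### 5.1.1. Proof of Theorem 3.1

We show that
$$|F(n,tI)/r-\varphi(n,t)|\le Cn\delta^{1/24}\qquad(0\le t\le n).\tag{5.4}$$
This suffices. Indeed $I(\Sigma;X)=n\mathbb E\operatorname{tr}h(V^TV)-F(n,0)$, and $\mathbb E\operatorname{tr}h(V^TV)=rh(\lambda)+O(r\delta)$ by (3.1) and Taylor's theorem.

*Lower bound.* Put $g(k,t)=F(k,tI)/r$. It is convex in $t$, with derivative $g'=\operatorname{tr}Q/(2r)\in[0,\lambda/2]$. Fix $a\in[0,1)$. By (5.2) and Jensen's inequality,
$$\begin{aligned}g(k+1,t)&\ge g(k,t)+ag'(k,t)-h^*(a)\\&\ge g(k,t+a)-h^*(a)-a\{g'(k,t+a)-g'(k,t)\}.\end{aligned}$$
Averaged over an interval of length $w$, the last term is at most $C/w$ in size. Iterating over $k$ and using Lemma 5.2,
$$\bar F(n,tI)/r\ge\psi(t+na)-nh^*(a)-Cn/w.$$
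Now use (5.1) and $1/w\le\delta^{1/2}$.

*Upper bound.* Take $m=n\delta^{1/12}\ge1$. Insert Lemma 5.3 into (5.3). By (5.1), replacing $F(k,S+tI+mA)$ with $\bar F(k,S+mA)$ costs at most $Crw/m$. We obtain
$$\bar F(k+1,S)\le\Big(1-\frac1m\Big)\bar F(k,S)+\frac1m\max_{A\in\mathcal A}\{\bar F(k,S+mA)-m\operatorname{tr}h^*(A)\}+Cr\Big(1+\frac{\|S\|}n\Big)\delta^{1/24}.$$

The first two terms form an average, so the inequality can be iterated along a random path. Start at $S=tI$ and let $k$ run from $n-1$ down to $0$. At each step, with probability $1/m$, replace $S$ by $S+mA$, where $A$ attains the maximum. The number $J$ of jumps is binomial with parameters $n$ and $1/m$, and $\mathbb E\|S\|\le t+n$ throughout. If the jumps are $A_1,\dots,A_J$, then
$$\bar F(n,tI)\le\mathbb E\Big[\bar F\Big(0,tI+m\sum_jA_j\Big)-m\sum_j\operatorname{tr}h^*(A_j)\Big]+Crn\delta^{1/24}.$$

Let $\bar A$ be the mean of the $A_j$, with $\bar A=0$ if $J=0$. By Lemma 5.2, (5.1) and the convexity of $\operatorname{tr}h^*$, the bracket is at most
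$$\operatorname{tr}\{\psi(tI+mJ\bar A)-mJh^*(\bar A)\}+Crw\le r\varphi(mJ,t)+Crw .$$
By (2.3), $\varphi$ is $h(\lambda)$-Lipschitz in its first argument. Also $\mathbb E|mJ-n|\le\sqrt{mn}=n\delta^{1/24}$. This proves (5.4). ∎

#### 5.1.2. Proof of Theorem 3.2

Fix a small $\sigma>0$. Let $t=\sigma n$, and let $k$ be either $n$ or $n-\lfloor\sqrt\sigma n\rfloor$. In this proof, $o(\cdot)$ refers to the limit $n\to\infty$ followed by $\sigma\to0$.

*Step 1: the posterior with side information.* By (5.4), $F(\lfloor\tau n\rfloor,\sigma nI)/(nr)$ converges to
$$\max_q\{\tau h(q)+\sigma q/2-\bar\psi^*(q)\}.$$
The maximizers tend to $q_*$ as $(\tau,\sigma)\to(1,0)$. The function $F$ is convex in $t$ and in $k$. Comparing its derivative and its increment with slopes over intervals of length $\sigma n$, and using (5.2), we get
$$\mathbb E\operatorname{tr}\hat Q=rq_*+o(r),\qquad\mathbb E\operatorname{tr}h(M)\le rh(q_*)+o(r).$$

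Let $m_i\ge d_i$ be the ordered eigenvalues of $M$ and $\hat V\hat V^T$, so that $d_i=0$ for $i>r$. The last display gives
$$\mathbb E\sum_{i\le r}\{h(d_i)-h(q_*)-h'(q_*)(d_i-q_*)\}+\mathbb E\sum_i\{h(m_i)-h(d_i)\}\le o(r).$$
The function $h$ is increasing, convex, and strongly convex on $[0,\lambda]$. So the two summands are at least $c(d_i\wedge\lambda-q_*)^2$ and $c(m_i\wedge\lambda-d_i\wedge\lambda)^2$. Jensen's inequality and (3.1) give $\mathbb E\sum_i(m_i-\lambda)_+^2\le r\delta$. Hence
$$\mathbb E\sum_{i\le r}(d_i-q_*)^2+\mathbb E\sum_i(m_i-d_i)^2=o(r).$$
Since $\|\Gamma\|_F^2\le\|M\|_F^2-\|\hat Q\|_F^2$, we conclude that
$$\mathbb E\|\hat Q-q_*I\|_F^2=o(r),\qquad\mathbb E\|\Gamma\|_F^2=o(r).\tag{5.5}$$
In particular, $R(k,t)=r(\lambda^2-q_*^2)+o(r)$ for both values of $k$.

*Step 2: removing the side information.* Clearly $R(n,0)\ge R(n,t)$. Lemma 5.4, with $m=\lfloor\sqrt\sigma n\rfloor$ and $\eta=\sigma^{1/4}$, gives $R(n,0)\le R(n-m,t)+o(r)$. This proves the first claim.

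Now take $k=n$ and put $M_0=\mathbb E(VV^T\mid X)$. We have $\mathbb E\|M-M_0\|_F^2=R(n,0)-R(n,t)=o(r)$. With (5.5), this gives
$$\mathbb E\|\hat V\hat V^T-M_0\|_F^2=o(r),\qquad\|M_0\|_F^2=rq_*^2+o_P(r).\tag{5.6}$$

*Step 3: a posterior draw.* Given $X$, let $(V',Y')$ be an independent copy of $(V,Y)$, with corresponding $\hat V'$ and $\Gamma'$. By (5.5) and the Cauchy–Schwarz inequality,
$$\mathbb E\|(V-\hat V)^TV'\|_F^2=\mathbb E\langle\Gamma,V'V'^T\rangle=o(r),$$
$$\mathbb E\|\hat V^T(V'-\hat V')\|_F^2=\mathbb E\langle\hat V\hat V^T,\Gamma'\rangle=o(r).$$
Therefore, by (5.6),
$$\|V^TV'\|_F^2=\langle\hat V\hat V^T,\hat V'\hat V'^T\rangle+o_P(r)=rq_*^2+o_P(r).$$
Expanding $\|VV^T-V'V'^T\|_F^2$ and using (3.1) gives the remaining claims. They do not involve $\sigma$, so they hold as $n\to\infty$. ∎

#### 5.1.3. Proof of Corollary 3.1

Fix $t>0$. Put $\rho=s/p$ and $\mu^2=nt/s\sim2\beta t\log(1/\rho)$. Let $\zeta$ equal $\xi$ with probability $\rho$ and zero otherwise. Let $\hat\zeta(y)$ be its posterior mean given $y=\mu\zeta+z$. Then
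$$2\psi'(nt)=v,\qquad v:=\mathbb E\hat\zeta^2/\rho=\mathbb E\{\xi\,\hat\zeta(\mu\xi+z)\}.$$

The estimator $\mu^{-1}y\,1\{y^2>2\log(1/\rho)\}$ has risk at most $\rho\{\mathbb E(\xi^2;\beta t\xi^2\le1)+o(1)\}$. The Bayes risk is $\rho(\lambda-v)$. Hence $\liminf v\ge\mathbb E(\xi^2;\beta t\xi^2>1)$.

Conversely, $|\hat\zeta(y)|\le\rho\,\mathbb E|\xi|\,e^{y^2/2}/(1-\rho)$, so $\hat\zeta(\mu\xi+z)\to0$ on $\{\beta t\xi^2<1\}$. Also $\mathbb E\hat\zeta(\mu\xi+z)^2\le v\le\lambda$. Thus
$$v\le o(1)+\{v\,\mathbb E(\xi^2;\beta t\xi^2\ge1)\}^{1/2}.$$
The two bounds agree for all but countably many $t$. Integrating in $t$ gives $\bar\psi$.

If $\xi^2=\lambda$, the maximum of $2(\bar\psi-h^*)$ is $\{\lambda-\log(1+\lambda)-1/\beta\}_+$. It is attained only at $a=0$ when $\beta<\beta_*$, and only at $a=\lambda/(1+\lambda)$ when $\beta>\beta_*$. ∎

#### 5.1.4. Proof of Theorem 3.3

*Step 1: the divergence.* We prove the bound for $2n$ observations. Take $\tau$ to be a fixed multiple of $p$, lying between $6(n+p+r)$ and $7(n+p+r)$. The event $\|U\|^2>\tau$ has exponentially small probability. By convexity, it contributes at most $\lambda\mathbb E(\|U\|_F^2;\|U\|^2>\tau)=o(1)$ to the divergence.

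On the complement, the data can be generated from $Y=\sqrt\tau V+Z_1$ as
$$\tau^{-1/2}UY^T+(I-UU^T/\tau)^{1/2}Z_2,$$
with $Z_2$ standard Gaussian. The law of $U$ is invariant under right rotations, so $Y$ may be replaced by $YO$.

Let $W=Y/\sqrt{1+\tau\lambda/p}$. Under $\mathsf G$, $WO$ has law $\gamma$. Under $\mathsf P$, $W$ is as in Lemma 5.5, with $\epsilon\le\tau\lambda/p\le7c_b\min(1,r/p)$. Data processing and Lemma 5.5 bound the divergence by $o(p^2)$.

*Step 2: the posterior mean.* Let $X$ be the first $n$ observations and $X_+$ the others. By the chain rule,
$$\mathbb E_{\mathsf P}\,D(\mathsf P_{X_+\mid X}\|\mathsf G_{X_+\mid X})=o(p^2).\tag{5.7}$$
For small $c_b$, the event $\mathcal E=\{\|X\|^2\le7(n+p+r)\}$ has $\mathsf P$-probability tending to one. The negative log posterior density of $V$ under $\mathsf G$ is, up to a constant,
$$\frac p{2\lambda}\|V\|_F^2+\frac n2\log\det\Sigma+\frac12\operatorname{tr}(X^TX\Sigma^{-1}).$$
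Use $\Sigma\succeq I$ and $\|\Sigma^{-1/2}V\|\le1$. The second derivative in a direction $H$ is then at least $(p/\lambda-2n-\|X\|^2)\|H\|_F^2$. On $\mathcal E$ this exceeds $p\|H\|_F^2/(2\lambda)$, provided $c_b\le1/18$.

Write $X_+=U_+V^T+Z_+$. Given $X\in\mathcal E$, the $\mathsf G$-law of $(\sqrt{p/(2\lambda)}\,V,U_+,Z_+)$ is even and satisfies the hypothesis of (F2). Tilt it by the density $d\mathsf P_{X_+\mid X}/d\mathsf G_{X_+\mid X}$. Under the tilted law, $X_+$ has law $\mathsf P_{X_+\mid X}$, and the divergence from the untilted law is the one in (5.7).

Couple the two laws by (F2), using primes for the untilted variables. The differences satisfy
$$\|\Delta_V\|_F=o_P(\sqrt p),\qquad\|\Delta_U\|_F+\|\Delta_Z\|_F=o_P(p).$$
Also $\|V'\|$ has bounded moments, by the last part of (F2). Now
$$X_+-X_+'=\Delta_Z+\Delta_UV'^T+U_+'\Delta_V^T+\Delta_U\Delta_V^T,$$
so $\|X_+-X_+'\|_*=o_P(p^{3/2})$.

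Let $\hat S,\hat S'$ be the sample covariances of $X_+,X_+'$. On $\mathcal E$ their spectral norms have bounded moments, and $\|\hat S-\hat S'\|_*=o_P(p)$. Since $\|A\|_F^2\le\|A\|_*\|A\|$, uniform integrability gives $\mathbb E(\|\hat S-\hat S'\|_F^2;\mathcal E)=o(p)$. Given $X$, the means of $\hat S$ and $\hat S'$ are $\mathbb E_{\mathsf P}(\Sigma\mid X)$ and $\mathbb E_{\mathsf G}(\Sigma\mid X)$. Jensen's inequality finishes the proof. ∎

### 5.2. Adding one observation

*Proof of Lemma 5.1.* Let $x=Vu+z$ be a new row. The increment of $F$ is $\mathbb ED\{\operatorname{law}(x\mid\mathcal D)\|\gamma\}$. It is nondecreasing in $k$ by convexity of the divergence.

Given $\mathcal D$, the vector $x$ is centered with covariance $I+M$. Its divergence from $\gamma$ is therefore at least that of $N(0,I+M)$, which is $\operatorname{tr}h(M)$. Since $M\succeq\hat V\hat V^T$, (5.2) follows.

If $u$ is revealed, then $x$ is side information at level $uu^T$. The chain rule gives the identity
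$$F(k+1,S)-F(k,S)=\mathbb E_u\{F(k,S+uu^T)-F(k,S)\}-I(u;x\mid\mathcal D).\tag{5.8}$$
By (F1), the difference in braces is at most $\frac12u^TQ_{k,S+\|u\|^2I}\,u$. The direction of $u$ is uniform and independent of its length. So the first term of (5.8) is at most
$$\mathbb E_u\Big\{\frac{\|u\|^2}{2r}\operatorname{tr}Q_{k,S+\|u\|^2I}\Big\}.$$
The trace of $Q$ is monotone and lies in $[0,\lambda r]$. After averaging over $S+tI$, this term therefore exceeds the average of $\frac12\operatorname{tr}Q$ by at most $\lambda\mathbb E\|u\|^4/(2rw)\cdot r\le Cr^2/w$.

Given $\mathcal D$, the best linear predictor of $u$ from $x$ has error covariance $\{I+\hat V^T(I+\Gamma)^{-1}\hat V\}^{-1}$. Since $u$ is Gaussian,
$$\begin{aligned}2I(u;x\mid\mathcal D)&\ge\mathbb E\log\det\{I+\hat V^T(I+\Gamma)^{-1}\hat V\}\\&\ge\mathbb E\log\det(I+\hat Q)-\mathbb E\langle\hat V\hat V^T,\Gamma\rangle.\end{aligned}$$
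We have $\hat Q\preceq\mathbb E(V^TV\mid\mathcal D)$, so $\mathbb E\|\hat Q\|_F^2\le Cr$. Moreover $\Gamma=\sum_l\operatorname{Cov}(\theta_l\mid\mathcal D)$, so $\|\Gamma\|_F^2\le r\|\operatorname{Cov}(\operatorname{vec}V\mid\mathcal D)\|_F^2$. By (F1),
$$\frac1w\int_0^w\mathbb E\|\Gamma_{k,S+tI}\|_F^2\,dt\le\lambda r^2/w\le\lambda r\delta^{1/2}.\tag{5.9}$$
The average of $\mathbb E\langle\hat V\hat V^T,\Gamma\rangle$ is thus at most $Cr\delta^{1/4}$. Substituting in (5.8) gives (5.3). ∎

*Proof of Lemma 5.2.* At $k=0$ and $S=tI$, the columns are independent and centered, so $Q=2\psi'(t)I$. For general $S$, follow the path $S\wedge t$. Its derivative is the spectral projection $\Pi_t$ of $S$ onto the eigenvalues above $t$. Since $S\wedge t\preceq tI$, (F1) gives
$$F(0,S)=\frac12\int_0^\infty\operatorname{tr}(\Pi_tQ_{0,S\wedge t})\,dt\le\int_0^\infty\psi'(t)\operatorname{tr}\Pi_t\,dt=\operatorname{tr}\psi(S).$$
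Equality holds if $S$ is a multiple of $I$. ∎

### 5.3. Side information chosen from the data

*Proof of Lemma 5.3.* We choose a new measurement from $\mathcal D$, and show that this gains little over the best fixed choice.

*Step 1: the choice.* Take a $\delta$-net of $\mathcal A$ in spectral norm with at most $(C/\delta)^{r^2}$ points. Let $A=A(\mathcal D)$ be a nearest net point to $\tilde Q(I+\tilde Q)^{-1}$, where $\tilde Q=\hat Q\wedge\lambda$. By (3.1), $\mathbb E\operatorname{tr}(\hat Q-\lambda I)_+\le r\delta^{1/2}$. The conjugacy of $h$ and $h^*$ then gives
$$\mathbb E\operatorname{tr}h(\hat Q)\le\mathbb E\{\tfrac12\langle A,\hat Q\rangle-\operatorname{tr}h^*(A)\}+Cr\delta^{1/2}.\tag{5.10}$$
The entropy of $A$ is at most $\mathsf h=Cr^2\delta^{-1/2}$.

Now observe $Y_2=V(mA)^{1/2}+Z_2$ as well. Put
$$\mathbf y=(X,Y,Y_2),\qquad\mathbf s_A=(UV^T,\,VS^{1/2},\,V(mA)^{1/2}).$$
For a fixed matrix $A$, the log-likelihood ratio with respect to $\gamma$ is
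$$\mathcal L_A(\mathbf y)=\log\mathbb E_{U,V}\exp\{\langle\mathbf y,\mathbf s_A\rangle-\|\mathbf s_A\|^2/2\},$$
and its mean is $F(k,S+mA)$. For our data-dependent $A$, the chain rule gives
$$\mathbb E\mathcal L_A(\mathbf y)=F(k,S)+\mathbb ED\{\operatorname{law}(Y_2\mid\mathcal D)\|\gamma\}\ge F(k,S)+\frac m2\mathbb E\langle A,\hat Q\rangle.\tag{5.11}$$
Here we used that a law with mean $\mu$ has divergence at least $\|\mu\|^2/2$ from $\gamma$.

*Step 2: a nearby copy that is independent of $A$.* Enumerate the entries $v_i$ of $V$. Let $\pi_i$ be the prior of $v_i$, and let $\mu_i$ be its law given $A$ and $v_1,\dots,v_{i-1}$. Couple $\mu_i$ and $\pi_i$ maximally, one entry at a time. This produces a matrix $V'$ that has the prior law and is independent of $A$.

The conditional cost of step $i$ is at most
$$2\int v^2\,|d\mu_i-d\pi_i|\le2\Big\{2\int v^4\,d(\mu_i+\pi_i)\Big\}^{1/2}D(\mu_i\|\pi_i)^{1/2},$$
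by the Cauchy–Schwarz inequality and the bound of Hellinger distance by divergence. Since $\sum_i\mathbb ED(\mu_i\|\pi_i)=I(V;A)\le\mathsf h$,
$$\mathbb E\|V-V'\|_F^2\le4\sqrt{r\kappa\mathsf h}\le Cr\delta^{1/4}.$$

Next, given $(A,V,V')$, use (F2) to couple $(U,Z,Z_1)$ with a standard Gaussian triple $(U',Z',Z_1')$. The mean squared distance is at most $2\mathsf h\le Cnr\delta^{1/2}$. The primed variables are jointly independent of $A$ and have the original law. Form $\mathbf y'$ from them, keeping $A$ and $Z_2$. Then
$$\mathbb E\mathcal L_A(\mathbf y')=\mathbb EF(k,S+mA).\tag{5.12}$$

Write $\Delta_U=U-U'$ and $\Delta_V=V-V'$. Then $UV^T-U'V'^T=\Delta_UV^T+U'\Delta_V^T$, and
$$\|\Delta_UV^T\|_F^2\le\lambda\|\Delta_U\|_F^2+\|\Delta_U^T\Delta_U\|_F\,\|V^TV-\lambda I\|_F,$$
$$\|U'\Delta_V^T\|_F^2\le k\|\Delta_V\|_F^2+\|\Delta_V^T\Delta_V\|_F\,\|U'^TU'-kI\|_F .$$
The triangle inequality for the Schatten 4-norm gives $\mathbb E\|\Delta_U^T\Delta_U\|_F^2\le Cn^2r$ and $\mathbb E\|\Delta_V^T\Delta_V\|_F^2\le Cr$. Also $\mathbb E\|U'^TU'-kI\|_F^2\le2nr^2$. Together with (3.1), these bounds give
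$$\mathbb E\|\mathbf y-\mathbf y'\|^2\le Cr(n+\|S\|)\delta^{1/4}.$$

*Step 3: comparison.* The function $\mathcal L_A$ is convex. Because $A$ is a function of $\mathcal D$, its gradient at the observed data is $\mathbb E(\mathbf s_A\mid\mathcal D,Y_2)$. This has second moment at most $Cr(n+\|S\|)$. Hence
$$\mathbb E\mathcal L_A(\mathbf y)-\mathbb E\mathcal L_A(\mathbf y')\le\mathbb E\langle\nabla\mathcal L_A(\mathbf y),\mathbf y-\mathbf y'\rangle\le Cr(n+\|S\|)\delta^{1/8}.$$
Combining this with (5.10)–(5.12) proves the lemma. ∎

*Proof of Theorem 4.1.* Replace the $k$ rows by $\sqrt kVV^T+\Xi$. Take $h(q)=q^2/4$, $h^*(a)=a^2/4$ and $\mathcal A=\{0\preceq A\preceq\lambda I\}$. Lemma 5.2 and (5.9) are unchanged. The other steps change as follows.

- The Gaussian channel identity gives $\partial_kF=\frac14\mathbb E\|M\|_F^2$, which is nondecreasing in $k$ and at most $Cr$. Since $\|\hat Q\|_F\le\|M\|_F\le\|\hat Q\|_F+\|\Gamma\|_F$, (5.2) holds. By (5.9), so does (5.3), with $k+1$ in place of $k$ on the right.
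- In Lemma 5.3, round $A=\hat Q\wedge\lambda$ to the net. Then (5.10) follows from (3.1).
- The first component of the signal is now $\sqrt{k/2}\,VV^T$. We have $VV^T-V'V'^T=\Delta_VV^T+V'\Delta_V^T$, and each term is bounded as $\Delta_UV^T$ was. Its mean squared norm is at most $Cr\delta^{1/4}$.
- We apply Lemma 5.3 at $k+1$. Replacing $F(k+1,\cdot)$ by $F(k,\cdot)$ costs $Cr/m$ in the recursion, which is within its error term.

The proof of (5.4) now applies, and $I(V;W)=\frac n4\mathbb E\|VV^T\|_F^2-F(n,0)$. ∎

### 5.4. Removing the side information

*Proof of Lemma 5.4.* Let $X$ be the first $k$ observations, and let $Y$ be side information at level $tI$. Let $\hat S$ be the sample covariance of $m$ further observations. Put $B=\lambda\mathbb E(P\mid X,Y)$, so that $\|B\|\le\lambda$ and $\|B\|_F^2\le\lambda^2r$.

Let $\pi$ be the law of $B$ given $X$, and let $\rho_0$ be its law given $(X,V)$. Then
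$$\mathbb ED(\rho_0\|\pi)\le I(V;Y)\le\lambda rt/2 .$$
Define
$$L(B)=\|B\|_F^2-2\langle B,\lambda P\rangle,\qquad\hat L(B)=\|B\|_F^2-2\langle B,\hat S-I\rangle .$$
Put $\beta=\eta m$ and $d\rho\propto e^{-\beta\hat L}d\pi$. This law is computable from the $k+m$ observations alone. It minimizes $\beta\rho(\hat L)+D(\rho\|\pi)$. Comparing it with $\rho_0$ and using (3.1),
$$\beta\,\mathbb E\rho(\hat L)+\mathbb ED(\rho\|\pi)\le\beta\,\mathbb EL(B)+C\beta r\sqrt\delta+\lambda rt/2.\tag{5.13}$$

Consider a reference law under which $B\sim\pi$ and, independently given $(X,V)$, the new observations come from $N(0,I+\lambda P)$. The actual law, with $B\sim\rho$, has divergence at most $\mathbb ED(\rho\|\pi)+Cmr\delta$ from it, by (3.1). Under the reference law, $L-\hat L=2\langle B,\hat S-I-\lambda P\rangle$ is a centered Gaussian quadratic form. For $\eta\le c$ it satisfies $\log\mathbb Ee^{\beta(L-\hat L)}\le C\beta^2r/m$. The variational formula for the divergence gives
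$$\beta\,\mathbb E\rho(L-\hat L)\le\mathbb ED(\rho\|\pi)+Cmr\delta+C\beta^2r/m.\tag{5.14}$$

Add (5.13) and (5.14), and divide by $\beta$. Note that $L(B)=\|B-\lambda P\|_F^2-\|\lambda P\|_F^2$. By (3.1), we may replace $\lambda P$ with $VV^T$, and $B$ with $M_{k,tI}$ on the right, at a cost of $Cr\sqrt\delta$. A draw from $\rho$ therefore has risk at most the stated bound. ∎

### 5.5. Random rotations

*Proof of Lemma 5.5.* Let $e^{g}$ be the density of one entry of $W$ with respect to $N(0,1)$. The function $g$ is even, and
$$g''(x)=-\frac\epsilon{1-\epsilon}+\frac{\epsilon\operatorname{Var}(\xi\mid x)}{(1-\epsilon)^2}.$$
Thus $|g''|\le\eta:=4b^2\epsilon$, and we may assume $\eta\le1/4$. Put
$$\ell(x)=\exp\sum_{i\le r}g(x_i),\qquad K(O)=\int\ell(x)\ell(Ox)\,d\gamma(x),\qquad f=\log K .$$
Bounding the divergence by the second moment of the likelihood ratio gives
$$D\{\operatorname{law}(WO)\|\gamma\}\le\log\mathbb EK(O)^p.\tag{5.15}$$
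We show that $f$ has a small Hessian everywhere and a small gradient at typical points.

*Step 1: derivatives.* The law $\mu\propto\ell(x)\ell(Ox)\gamma(dx)$ is even. By (F2), its Poincaré constant is at most $2$. Let $y=Ox$, and let $v=(g'(y_j))_j$, an odd and $\eta$-Lipschitz function of $y$. Then $\mathbb E_\mu yy^T\preceq2I$ and $\mathbb E_\mu vv^T\preceq2\eta^2I$.

Along the geodesic $e^{tA}O$, with $A$ antisymmetric, $f'=\mathbb E_\mu\langle v,Ay\rangle$ and
$$f''=\mathbb E_\mu\langle v,A^2y\rangle+\mathbb E_\mu\sum_jg''(y_j)(Ay)_j^2+\operatorname{Var}_\mu\langle v,Ay\rangle .$$
The first two terms are each at most $2\eta\|A\|_F^2$ in size. The third is at most $16\eta^2\|A\|_F^2$ by the Poincaré inequality. Hence
$$\|\nabla f\|\le2\eta\sqrt r,\qquad\|\operatorname{Hess}f\|\le8\eta.\tag{5.16}$$
By (F3), $f-\mathbb Ef$ is sub-Gaussian uniformly in $r$. In particular, $\mathbb EK^2\le C(\mathbb EK)^2$.

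*Step 2: the mean.* We have $\mathbb EK=\|\ell_1\|^2_{L^2(\gamma)}\ge1$, where $\ell_1$ is the average of $\ell$ over rotations. Expand $\ell_1$ in the Laguerre polynomials $L_j(x)=L_j^{(r/2-1)}(\|x\|^2/2)$. These are Hermite polynomials of degree $2j$, with squared norm $\binom{j+r/2-1}j\ge\max\{1,r/(2j)\}^j$.

Let $\boldsymbol\xi$ consist of $r$ independent copies of $\xi$. The inner product of $\ell_1$ with $L_j$ is $\epsilon^j\mathbb EL_j(\boldsymbol\xi)$, and
$$\sum_jt^j\,\mathbb EL_j(\boldsymbol\xi)=G(t)^r,\qquad G(t)=(1-t)^{-1/2}\,\mathbb Ee^{-t\xi^2/\{2(1-t)\}}.$$
Since $G(0)=1$ and $G'(0)=0$, we have $|G(t)|\le e^{C_b|t|^2}$ for complex $|t|\le1/2$. Cauchy's estimate at radius $\frac12\min(1,\sqrt{j/r})$ gives $|\mathbb EL_j(\boldsymbol\xi)|\le C_b^j\max(1,r/j)^{j/2}$. Therefore $\mathbb EK\le\sum_j(C_b\epsilon^2)^j\le2$ for small $\epsilon$. We choose $c_b'$ so that Steps 1 and 2 also hold at $2\epsilon$.

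*Step 3: the variance.* Similarly, $\mathbb EK^2=\|\ell_2\|^2$, where $\ell_2(x,x')=\mathbb E_O\ell(Ox)\ell(Ox')$. The Hermite components of degree $d$ of $\ell_1$ and $\ell_2$ are proportional to $\epsilon^{d/2}$. The bounds at $2\epsilon$ show that their squared norms are at most $C2^{-d}$, uniformly in $r$. It therefore suffices to take limits after truncating the degree.

By rotational invariance, the components of $\ell_2$ up to degree $2j$ are polynomials of degree at most $j$ in
$$r^{-1/2}\big(\|x\|^2-r,\ \|x'\|^2-r,\ \langle x,x'\rangle\big).$$
The norm of this projection is a continuous function of finitely many moments of that vector, under $\gamma$ and under the density $\ell\otimes\ell$. By the central limit theorem, these moments converge to those of independent normal variables. The third variable is $N(0,1)$ under both laws.

Suppose the first variable contributes the orthonormal Hermite coefficients $c_i$ in the limit. Then
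$$\mathbb EK\to\sum_ic_i^2,\qquad\mathbb EK^2\to\sum_{i,i'}c_i^2c_{i'}^2 .$$
Hence $K$ converges in probability to a constant in $[1,2]$. Since $f$ is uniformly sub-Gaussian, $\operatorname{Var}f\to0$.

*Step 4: conclusion.* Bochner's identity, (F3) and (5.16) give
$$\mathbb E(\Delta f)^2=\mathbb E\|\operatorname{Hess}f\|_F^2+\frac{r-2}4\mathbb E\|\nabla f\|^2\le Cr^2 .$$
It follows that $\mathbb E\|\nabla f\|^2=-\mathbb E\{(f-\mathbb Ef)\Delta f\}=o(r)$. So for some $\alpha_r\to0$, the set $\{f\le1,\ \|\nabla f\|^2\le\alpha_rr\}$ has Haar measure at least $1/2$.

Let $d(O)$ be the geodesic distance to this set. By (F3), $\mathbb Ee^{c_0rd^2}\le C$ for an absolute constant $c_0>0$. Taylor's theorem and (5.16) give
$$f\le1+\sqrt{\alpha_rr}\,d+4\eta d^2\le1+\frac{\alpha_rr}{4\eta}+5\eta d^2 .$$
For small $c_b'$ we have $5\eta p\le c_0r$. Then
$$\log\mathbb EK^p\le p+\frac{\alpha_rpr}{4\eta}+C=o(p^2),$$
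and (5.15) completes the proof. ∎

## References

Barbier, J., Camilli, F., Ko, J. and Okajima, K. (2025). Phase diagram of extensive-rank symmetric matrix factorization beyond rotational invariance. *Phys. Rev. X* **15**.

Barbier, J., Dia, M., Macris, N., Krzakala, F., Lesieur, T. and Zdeborová, L. (2016). Mutual information for symmetric rank-one matrix estimation: A proof of the replica formula. *NeurIPS*.

Barbier, J., Ko, J. and Rahman, A. A. (2024). A multiscale cavity method for sublinear-rank symmetric matrix factorization. Preprint.

Barbier, J., Macris, N. and Rush, C. (2020). All-or-nothing statistical and computational phase transitions in sparse spiked matrix estimation. *NeurIPS*.

Birnbaum, A., Johnstone, I. M., Nadler, B. and Paul, D. (2013). Minimax bounds for sparse PCA with noisy high-dimensional data. *Ann. Statist.* **41**.

Cai, T. T., Ma, Z. and Wu, Y. (2013). Sparse PCA: Optimal rates and adaptive estimation. *Ann. Statist.* **41**.

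Castillo, I. and van der Vaart, A. (2012). Needles and straw in a haystack. *Ann. Statist.* **40**.

Catoni, O. (2007). *PAC-Bayesian Supervised Classification.* IMS.

El Alaoui, A. and Montanari, A. (2022). An information-theoretic view of stochastic localization. *IEEE Trans. Inform. Theory* **68**.

Gao, C. and Zhou, H. H. (2015). Rate-optimal posterior contraction for sparse PCA. *Ann. Statist.* **43** 785–818.

Guo, D., Shamai, S. and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* **51**.

Hargé, G. (2004). A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. *Probab. Theory Related Fields* **130**.

Johnstone, I. M. and Lu, A. Y. (2009). On consistency and sparsity for principal components analysis in high dimensions. *J. Amer. Statist. Assoc.* **104**.

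Ledoit, O. and Péché, S. (2011). Eigenvectors of some large sample covariance matrix ensembles. *Probab. Theory Related Fields* **151**.

Lelarge, M. and Miolane, L. (2019). Fundamental limits of symmetric low-rank matrix estimation. *Probab. Theory Related Fields* **173**.

Maillard, A., Krzakala, F., Mézard, M. and Zdeborová, L. (2022). Perturbative construction of mean-field equations in extensive-rank matrix factorization and denoising. *J. Stat. Mech.*

Marton, K. (1996). Bounding $\bar d$-distance by informational divergence. *Ann. Probab.* **24**.

Meckes, E. (2019). *The Random Matrix Theory of the Classical Compact Groups.* Cambridge Univ. Press.

Miolane, L. (2017). Fundamental limits of low-rank matrix estimation: The non-symmetric case. Preprint.

Mourrat, J.-C. (2020). Hamilton–Jacobi equations for finite-rank matrix inference. *Ann. Appl. Probab.* **30**.

Niles-Weed, J. and Zadik, I. (2020). The all-or-nothing phenomenon in sparse tensor PCA. *NeurIPS*.

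Otto, F. and Villani, C. (2000). Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. *J. Funct. Anal.* **173**.

Payaró, M. and Palomar, D. P. (2009). Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. *IEEE Trans. Inform. Theory* **55**.

Pourkamali, F., Barbier, J. and Macris, N. (2024). Matrix inference in growing rank regimes. *IEEE Trans. Inform. Theory* **70**.

Reeves, G. (2020). Information-theoretic limits for the matrix tensor product. *IEEE J. Sel. Areas Inform. Theory* **1**.

Semerjian, G. (2024). Matrix denoising: Bayes-optimal estimators via low-degree polynomials. *J. Stat. Phys.* **191**.

Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* **6**.

Vu, V. Q. and Lei, J. (2013). Minimax sparse principal subspace estimation in high dimensions. *Ann. Statist.* **41**.

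Xie, F., Cape, J., Priebe, C. E. and Xu, Y. (2022). Bayesian sparse spiked covariance model with a continuous matrix shrinkage prior. *Bayesian Anal.* **17**.
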